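\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lema}{Lemma}[section]
\newtheorem{ThA}{Theorem}
\renewcommand{\theThA}{\Alph{ThA}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\BMOo}{BMO_{\rm o}(\R)}
\allowdisplaybreaks

\begin{document}

\title[Weinstein equations and Carleson conditions]{Solutions of Weinstein equations satisfying a Carleson condition: the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B37, 42B35, 35J75}
\keywords{Weinstein equation, Bessel Poisson integral, BMO, Carleson measure.}

\begin{abstract}
Let $\Lc_\lambda=\partial_t^2+\partial_x^2-\lambda(\lambda-1)x^{-2}$. For every real $\lambda$ we find all the solutions of $\Lc_\lambda u=0$ in the quarter plane whose Bessel gradient defines a Carleson measure, assuming nothing at $x=0$. For $\lambda\ge1/2$ they are the Bessel Poisson integrals of odd $BMO$ functions plus the multiples of $x^\lambda$. This extends and corrects a theorem of Betancor, Castro, Fari\~na and Rodr\'iguez-Mesa, stated for $\lambda>1$ and for solutions that are regular across the axis. The bound $1/2$ is sharp: for $|\lambda|<1/2$ there is a second boundary datum, which lives on the axis and ranges over a Sobolev type space of order $1/2-\lambda$. We also characterize the Poisson integrals for all $\lambda>-1/2$, and we determine when one component of the gradient suffices.
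\end{abstract}

\maketitle

\section{Introduction}

The John--Nirenberg space $BMO(\R^n)$ (\cite{JN}) consists of the locally integrable functions $f$ for which the averages of $|f-f_B|$ over balls $B$ are uniformly bounded, $f_B$ being the mean of $f$ on $B$. A positive measure on $\R^{n+1}_+$ is a Carleson measure if it gives mass at most $C|B|$ to $B\times(0,r)$ whenever $B$ is a ball of radius $r$. The two notions are linked by the work of Fefferman and Stein and of Fabes, Johnson and Neri.

\begin{ThA}[\cite{FS}, \cite{FJN}]\label{thA}
A harmonic function $u$ on $\R^{n+1}_+$ is the Poisson integral of a function in $BMO(\R^n)$ if and only if $t|\nabla u(x,t)|^2dxdt$ is a Carleson measure.
\end{ThA}

Duong, Yan and Zhang \cite{DYZ} and Jiang and Li \cite{JL} proved analogues for Schr\"odinger operators with reverse H\"older potentials. This paper deals with the inverse square potential on the half-line, which is not of that type.

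For $\lambda\in\R$ put
$$
D_\lambda=x^\lambda\partial_xx^{-\lambda},\qquad B_\lambda=D_{-\lambda}D_\lambda=\partial_x^2-\frac{\lambda(\lambda-1)}{x^2},\qquad \nabla_\lambda=(D_\lambda,\partial_t).
$$
A $C^2$ function $u$ on $Q=(0,\infty)\times(0,\infty)$ is \emph{$\lambda$-harmonic} if it solves the Weinstein equation $\Lc_\lambda u:=\partial_t^2u+B_\lambda u=0$. Such functions are smooth in $Q$. Note that $\Lc_\lambda=\Lc_{1-\lambda}$, while $\nabla_\lambda\ne\nabla_{1-\lambda}$ unless $\lambda=1/2$. For a scalar or vector function $F$ on $Q$ we write
$$
[F]=\sup_I\left(\frac1{|I|}\int_0^{|I|}\int_I|tF(x,t)|^2\frac{dxdt}{t}\right)^{1/2}.
$$
Here and below $I$ runs over the bounded intervals in $(0,\infty)$. Thus $[F]<\infty$ means that $t|F|^2dxdt$ is a Carleson measure on $Q$.

For $\lambda>-1/2$ the Bessel Poisson integral is $P_t^\lambda(f)(x)=\int_0^\infty P^\lambda_t(x,y)f(y)dy$, where
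\begin{equation}\label{spectral}
P_t^\lambda(x,y)=\int_0^\infty e^{-t\xi}\sqrt{x\xi}\,J_{\lambda-1/2}(x\xi)\sqrt{y\xi}\,J_{\lambda-1/2}(y\xi)\,d\xi
\end{equation}
and $J_\nu$ is the Bessel function of the first kind (see \cite[\S16]{MS} and \cite{BHNV}). We denote by $\BMOo$ the space of functions on $(0,\infty)$ whose odd extension is in $BMO(\R)$, with the norm
$$
\|f\|_{\rm o}^2=\sup_I\frac1{|I|}\int_I|f-f_I|^2dx+\sup_{r>0}\frac1r\int_0^r|f|^2dx.
$$
Building on \cite{BChFR}, Betancor, Castro, Fari\~na and Rodr\'iguez-Mesa stated the following version of Theorem \ref{thA}.

\begin{ThA}[{\cite[Theorem 1]{BCFR}}]\label{thB}
Let $\lambda>1$ and let $u$ be $\lambda$-harmonic. Suppose that $x^{-\lambda}u$ extends to a function in $C^\infty(\R\times(0,\infty))$ which is even in $x$. Then $[\nabla_\lambda u]<\infty$ if and only if $u=P_t^\lambda(f)$ with $f\in\BMOo$, and $[\nabla_\lambda u]$ is comparable to $\|f\|_{\rm o}$.
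\end{ThA}

The same statement appears in \cite[Theorem B]{ABCFR}, and we know of no extension of it. Related representation theorems are due to Betancor, Guo and Yang \cite{BGY}, for the space $CMO$ of the measure $x^{2\lambda}dx$, and to Dziuba\'nski and {\L}y\.zwa \cite{DL}, for smooth Dunkl harmonic functions. There the oscillations and the Carleson boxes are normalized by the weighted measure, which leads to different spaces of data and of solutions.

Theorem \ref{thB} needs a correction. The function $u=x^\lambda$ satisfies its hypotheses and $\nabla_\lambda u=0$, but the boundary value $x^\lambda$ is not in $\BMOo$. Since $P^\lambda_t(y^\lambda)=x^\lambda$, the same example affects \cite[Lemma 3.1]{BCFR} and, when $0<\lambda<1$, \cite[Theorem 1.1]{BChFR}. We do not use these results.

Our aim is to remove both the restriction on $\lambda$ and the hypothesis at the axis. For $\lambda>-1/2$ let $BMO_\lambda$ be the space of functions $f$, square integrable on bounded intervals of $(0,\infty)$, such that
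$$
\|f\|_\lambda=\sup_I\inf_{c\in\R}\left(\frac1{|I|}\int_I|f(x)-cx^\lambda|^2dx\right)^{1/2}<\infty .
$$
Then $BMO_0=BMO(0,\infty)$, and Lemma \ref{Lbmo} shows that
$$
BMO_\lambda=\BMOo\oplus\R x^\lambda,\qquad\lambda\neq0 .
$$
The \emph{flux} of $u$ through the axis is
$$
\Lambda_\lambda u=\lim_{x\to0^+}x^\lambda D_\lambda u(x,\cdot)\quad\text{in }\mathcal D'(0,\infty).
$$
For $\lambda>-1/2$ it exists whenever $u$ is $\lambda$-harmonic and $[\partial_tu]<\infty$ (Lemma \ref{Lflux}), and it vanishes if $u$ is regular in the sense of Theorem \ref{thB}.

\begin{teo}\label{th1}
Let $\lambda>-1/2$ and let $u$ be $\lambda$-harmonic in $Q$. The following are equivalent.
\begin{enumerate}
\item[$(i)$] $u=P_t^\lambda(f)$ for some $f\in BMO_\lambda$.
\item[$(ii)$] $[\partial_tu]<\infty$ and $\Lambda_\lambda u=0$.
\item[$(iii)$] $[\partial_tu]+[(1+t/x)D_\lambda u]<\infty$.
\end{enumerate}
In that case $f$ is unique, and $\|f\|_\lambda$, $[\partial_tu]$ and $[\nabla_\lambda u]$ are comparable. If $\lambda\ge1/2$, these properties are also equivalent to
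\begin{enumerate}
\item[$(iv)$] $[\nabla_\lambda u]<\infty$.
\end{enumerate}
For every $\lambda\in(-1/2,1/2)$ there are $\lambda$-harmonic functions that satisfy $(iv)$ but not $(i)$.
\end{teo}

The extra solutions can be described completely. For $0\le\nu<1$ let $X^\nu$ be the space of those $g\in L^2_{\rm loc}(0,\infty)$ for which the seminorm given by
$$
\|g\|^2_{X^\nu}=\sup_{r>0}\int_r^{2r}\!\!\int_r^{2r}\frac{|g(t)-g(s)|^2}{|t-s|^{1+2\nu}}dsdt\quad(\nu>0),\qquad
\|g\|^2_{X^0}=\sup_{r>0}\int_r^{2r}|g-g_{(r,2r)}|^2dt,
$$
is finite. For $\nu\geq1$ let $X^\nu$ consist of the constants, with zero seminorm. If $\mu>1/2$ and $g\in X^{\mu-1/2}$, we set
\begin{equation}\label{defW}
W_\mu g(x,t)=-\gamma_\mu\int_\R\frac{x^\mu\,g(|s|)}{(x^2+(t-s)^2)^\mu}\,ds,\qquad\gamma_\mu=\frac{\Gamma(\mu)}{2\sqrt\pi\,\Gamma(\mu+1/2)}.
\end{equation}
In particular $W_\mu1=x^{1-\mu}/(1-2\mu)$. If $g\in X^0$, the limit $g_\infty=\lim_{r\to\infty}g_{(r,2r)}$ exists. We define $W_{1/2}\,g$ by applying \eqref{defW} to $g-g_\infty$ and adding $g_\infty\sqrt x\log x$.

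\begin{teo}\label{th2}
Let $\lambda\in\R$ and $\mu=\max\{\lambda,1-\lambda\}$. A $\lambda$-harmonic function $u$ in $Q$ satisfies $[\nabla_\lambda u]<\infty$ if and only if
\begin{enumerate}
\item[$(a)$] for $|\lambda|\ge1/2$: $u=P_t^\mu(f)+cx^\lambda$, with $f\in\BMOo$ and $c\in\R$;
\item[$(b)$] for $|\lambda|<1/2$: $u=P_t^{\mu}(f)+W_\mu g$, with $f\in\BMOo$ and $g\in X^{1/2-\lambda}$.
\end{enumerate}
The representation is unique, and $[\nabla_\lambda u]$ is comparable to $\|f\|_{\rm o}$ in case $(a)$ and to $\|f\|_{\rm o}+\|g\|_{X^{1/2-\lambda}}$ in case $(b)$.
\end{teo}

We deduce this from a classification that uses only the time derivative.

\begin{teo}\label{th3}
Let $\lambda\in\R$ and $\mu=\max\{\lambda,1-\lambda\}$. A $\lambda$-harmonic function $u$ in $Q$ satisfies $[\partial_tu]<\infty$ if and only if
$$
u=P_t^\mu(f)+ax^\mu+W_\mu g,\qquad f\in\BMOo,\quad a\in\R,\quad g\in X^{\mu-1/2}.
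$$
The representation is unique, $g=\Lambda_\mu u$, and $[\partial_tu]$ is comparable to $\|f\|_{\rm o}+\|g\|_{X^{\mu-1/2}}$.
\end{teo}

\begin{cor}\label{cor}
Let $\lambda\in\R$.
\begin{enumerate}
\item[$(a)$] Every $\lambda$-harmonic $u$ with $[\partial_tu]<\infty$ satisfies $[\nabla_\lambda(u-h)]<\infty$ for some solution $h=h(x)$ of $B_\lambda h=0$ if and only if $\lambda\notin[1/2,3/2)$.
\item[$(b)$] Every $\lambda$-harmonic $u$ with $[D_\lambda u]<\infty$ satisfies $[\nabla_\lambda(u-btx^\lambda)]<\infty$ for some $b\in\R$ if and only if $\lambda\notin(-3/2,-1/2]$.
\end{enumerate}
\end{cor}

For instance, when $\lambda\ge1/2$ the $\lambda$-harmonic functions with $[D_\lambda u]<\infty$ are exactly $P_t^\lambda(f)+(a+bt)x^\lambda$. When $\lambda\ge3/2$ those with $[\partial_tu]<\infty$ are exactly $P_t^\lambda(f)+ax^\lambda+bx^{1-\lambda}$. In both cases $f\in\BMOo$ and $a,b\in\R$.

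The scheme of our proof of $(ii)\Rightarrow(i)$, in which one represents the vertical translates of $u$ and passes to a weak limit, comes from \cite{FJN}, \cite{DYZ} and \cite{BCFR}. In \cite{BCFR} the condition $\lambda>1$ is used in a subharmonicity argument and in a uniqueness theorem. We replace both by a Wronskian computation, and we obtain the $BMO$ bound from a Rellich type identity instead of Hardy space duality. Up to a power of $x$ and a constant, $W_\mu$ with $1/2<\mu<3/2$ is the extension operator of Caffarelli and Silvestre \cite{CS}. The conjugate functions used for Corollary \ref{cor} are those of \cite{MS}.

Functions are real valued. The letter $C$ stands for constants which, unless we say otherwise, depend only on $\lambda$, and $A\sim B$ means $C^{-1}A\le B\le CA$.

\section{Proof of $(i)\Longrightarrow(ii)$ in Theorem \ref{th1}}\label{sec2}

In Sections \ref{sec2} and \ref{sec3}, $\lambda>-1/2$ and $dm=x^{2\lambda}dx$. An interval $I$ with centre $x_I$ has $m(I)\sim|I|x_I^{2\lambda}$. We shall prove that $P_t^\lambda(f)$ has zero flux and that
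\begin{equation}\label{direct}
[\nabla_\lambda P_t^\lambda(f)]\le C\|f\|_\lambda,\qquad f\in BMO_\lambda.
\end{equation}
For $\lambda>0$ and $f\in\BMOo$ this estimate is in \cite{BChFR} and \cite[Section 2]{BCFR}.

\subsection{The Poisson kernel}
Put $p_t(x,y)=(xy)^{-\lambda}P_t^\lambda(x,y)$ and
$$
N_t(x,y)=(x+y+t)^{-2\lambda}(|x-y|+t)^{-2}.
$$

\begin{lema}\label{Lker}
The kernel $p_t(x,y)$ extends to a positive smooth function on $\R^2\times(0,\infty)$, symmetric in $(x,y)$ and even in $x$ and in $y$. For $x,y,t>0$,
\begin{equation}\label{kernel}
\int_0^\infty p_t(x,z)\,dm(z)=1,\qquad \frac{p_t(x,y)}t+|\partial_tp_t(x,y)|+|\partial_xp_t(x,y)|\le CN_t(x,y).
\end{equation}
Each derivative of $p$ in $(x,t)$ is $O((1+y)^{-2\lambda-2})$, locally uniformly in $(x,t)\in\R\times(0,\infty)$.
\end{lema}

\begin{proof}
Let $A=x^2+y^2+t^2$ and $\zeta=4x^2y^2/A^2$. For $\lambda>0$, by \cite[\S16]{MS}, the first formula in \eqref{kernel} holds and
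$$
p_t(x,y)=\frac{2\lambda t}\pi\int_0^\pi\frac{(\sin\theta)^{2\lambda-1}}{(A-2xy\cos\theta)^{\lambda+1}}d\theta .
$$
Expanding in powers of $\cos\theta$ gives the known formula (cf.\ \cite{BHNV})
$$
p_t(x,y)=\frac{2\Gamma(\lambda+1)}{\sqrt\pi\,\Gamma(\lambda+1/2)}\,\frac{t\,H(\zeta)}{A^{\lambda+1}},\qquad H(\zeta)={}_2F_1\Big(\frac{\lambda+1}2,\frac{\lambda+2}2;\lambda+\frac12;\zeta\Big).
$$
This formula and the first one in \eqref{kernel} are identities between analytic functions of $\lambda$ in $\operatorname{Re}\lambda>-1/2$, so they hold for all $\lambda>-1/2$. The qualitative assertions follow, because $\zeta<1$ and $\zeta\to0$ as $y\to\infty$.

Recall that ${}_2F_1(a,b;c;\zeta)=O((1-\zeta)^{c-a-b})$ as $\zeta\to1^-$ if $c<a+b$, and that its derivative is a multiple of ${}_2F_1(a+1,b+1;c+1;\zeta)$ (\cite[15.4.23, 15.5.1]{DLMF}). With $d^2=(x-y)^2+t^2$ we have $1-\zeta\sim d^2/A$. Hence $H\le CA/d^2$ and $|H'|\le CA^2/d^4$. Moreover $\partial_x\zeta=8xy^2(y^2-x^2+t^2)A^{-3}$ and $\partial_t\zeta=-4t\zeta/A$ are both $O(d/A)$. Since $t\le d\le\sqrt A$, each term on the left of the inequality in \eqref{kernel} is at most $CA^{-\lambda}d^{-2}$.
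\end{proof}

Suppose that
\begin{equation}\label{integr}
\int_0^\infty\frac{y^\lambda|f(y)|}{(1+y)^{2\lambda+2}}dy<\infty .
\end{equation}
By \eqref{spectral} and Lemma \ref{Lker}, $P_t^\lambda(f)$ is $\lambda$-harmonic and $x^{-\lambda}P_t^\lambda(f)$ is smooth and even in $x$. Therefore $\Lambda_\lambda P_t^\lambda(f)=0$. Also $P_t^\lambda(y^\lambda)=x^\lambda$, and so
$$
P_t^\lambda(f)(x)-f(x)=\int_0^\infty P_t^\lambda(x,y)\big(f(y)-f(x)(y/x)^\lambda\big)dy .
$$
For small $t$ the kernel is at most $Ct/((x-y)^2+t^2)$ on $|y-x|<x/2$, and the remaining $y$ contribute $O(t)$. Thus
\begin{equation}\label{trace}
\lim_{t\to0^+}P_t^\lambda(f)(x)=f(x)\quad\text{at every Lebesgue point $x>0$ of $f$}.
\end{equation}
In particular, $P_t^\lambda(f)$ determines $f$.

\subsection{The space $BMO_\lambda$}
The infimum in the definition of $\|f\|_\lambda$ is attained at $c_I=c_I(f)=m(I)^{-1}\int_If(x)x^\lambda dx$.

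\begin{lema}\label{Lbmo}
If $\lambda\ne0$, then $BMO_\lambda=\BMOo\oplus\R x^\lambda$, and $\|f+cx^\lambda\|_\lambda\sim\|f\|_{\rm o}$ for $f\in\BMOo$, $c\in\R$.
\end{lema}

\begin{proof}
Suppose first that $\int_0^r|f|^2dx\le K^2r$ for all $r>0$. We claim that the distances in $L^2(I,dx/|I|)$ from $f$ to $\R$ and to $\R x^\lambda$ differ by at most $CK$. In that space $f$ has norm at most $K(2x_I/|I|)^{1/2}$, which settles the case $x_I\le2|I|$. If $x_I>2|I|$, the best approximations $c$ and $c'(x/x_I)^\lambda$ satisfy $|c|+|c'|\le CK(x_I/|I|)^{1/2}$, and $|(x/x_I)^\lambda-1|\le C|I|/x_I$ on $I$. The claim follows. It gives $\|f\|_\lambda\le C\|f\|_{\rm o}$.

Now let $f\in BMO_\lambda$ and $c_k=c_{(0,2^k)}(f)$, $k\in\mathbb Z$. Comparing the approximations $c_kx^\lambda$ and $c_{k+1}x^\lambda$ on $(0,2^k)$, we get $|c_k-c_{k+1}|\le C2^{-k\lambda}\|f\|_\lambda$. So $c_k$ has a limit $c$ as $k\to+\infty$ if $\lambda>0$, and as $k\to-\infty$ if $\lambda<0$. In both cases $|c_k-c|\le C2^{-k\lambda}\|f\|_\lambda$ for all $k$. Hence $\int_0^r|f-cx^\lambda|^2dx\le Cr\|f\|_\lambda^2$ for all $r$, and the claim yields $\|f-cx^\lambda\|_{\rm o}\le C\|f\|_\lambda$. The sum is direct because $r^{-1}\int_0^rx^{2\lambda}dx$ is unbounded.
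\end{proof}

We write $I_k=(x_I-2^{k-1}|I|,x_I+2^{k-1}|I|)\cap(0,\infty)$, $k\ge0$.

\begin{lema}\label{Ltail}
If $f\in BMO_\lambda$, then $\int_{I_1}|f-c_Iy^\lambda|^2dy\le C|I|\|f\|_\lambda^2$ and
\begin{equation}\label{tail}
\int_{(0,\infty)\setminus I_1}\frac{|f(y)-c_Iy^\lambda|\,y^\lambda}{(x_I+y)^{2\lambda}|y-x_I|^2}dy\le\frac{C\|f\|_\lambda}{|I|\,x_I^\lambda}.
\end{equation}
In particular, $f$ satisfies \eqref{integr}.
\end{lema}

\begin{proof}
Let $\|f\|_\lambda\le1$ and $\rho_k=x_I+2^k|I|$. Then $m(I_k)\sim2^k|I|\rho_k^{2\lambda}$, and therefore $|c_{I_{k+1}}-c_{I_k}|\le C\rho_k^{-\lambda}$. The case $k=0$ gives the first inequality. Since $x_I\le\rho_k\le2^{k+2}x_I$ and $\lambda>-1/2$, we have $\rho_k^{-\lambda}\le C2^{k/2}x_I^{-\lambda}$. Hence $|c_{I_k}-c_I|\le C2^{k/2}x_I^{-\lambda}$ and, by the Cauchy--Schwarz inequality,
$$
\int_{I_k}|f-c_Iy^\lambda|y^\lambda dy\le Cm(I_k)\big(\rho_k^{-\lambda}+|c_{I_k}-c_I|\big)\le C2^{3k/2}|I|\rho_k^{2\lambda}x_I^{-\lambda}.
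$$
On $I_k\setminus I_{k-1}$, $k\ge2$, the denominator in \eqref{tail} is comparable to $\rho_k^{2\lambda}(2^k|I|)^2$. It remains to sum over $k$.
\end{proof}

\begin{lema}\label{Lcont}
Suppose that $\|f_n\|_\lambda\le K$ and that $f_n\to f$ weakly in $L^2(0,R)$ for every $R>0$. Then $\|f\|_\lambda\le K$, and $P_t^\lambda(f_n)\to P_t^\lambda(f)$ and $\partial_tP_t^\lambda(f_n)\to\partial_tP_t^\lambda(f)$ pointwise in $Q$.
\end{lema}

\begin{proof}
The bound follows from the weak lower semicontinuity of the $L^2$ norm. We may then assume $f=0$. Fix $(x,t)$, take $I=(0,R)$, and split $f_n$ into $c_I(f_n)y^\lambda$ and the parts of $f_n-c_I(f_n)y^\lambda$ inside and outside $I_1$. The contributions of the first two terms tend to $0$ as $n\to\infty$. By \eqref{kernel} and \eqref{tail}, that of the third is $O(R^{-\lambda-1})$ as $R\to\infty$, uniformly in $n$.
\end{proof}

\subsection{Proof of \eqref{direct}}
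Fix $I$ and write $f=c_Iy^\lambda+f_1+f_2$, with $f_1=(f-c_Iy^\lambda)\chi_{I_1}$. The first term does not contribute, since $\nabla_\lambda x^\lambda=0$.

For $f_1$ we argue as in \cite[Lemma 2.1]{BCFR}. The Hankel transform $\mathcal H_\lambda$, with kernel $\sqrt{x\xi}J_{\lambda-1/2}(x\xi)$, is an isometry of $L^2(0,\infty)$ for $\lambda>-1/2$ (\cite{BS}). By \eqref{spectral} and $(z^{-\nu}J_\nu)'=-z^{-\nu}J_{\nu+1}$,
$$
\partial_tP_t^\lambda(f_1)=-\mathcal H_\lambda(\xi e^{-t\xi}\mathcal H_\lambda f_1),\qquad D_\lambda P_t^\lambda(f_1)=-\mathcal H_{\lambda+1}(\xi e^{-t\xi}\mathcal H_\lambda f_1).
$$
Hence $\iint_Qt|\nabla_\lambda P_t^\lambda(f_1)|^2dxdt=\frac12\|f_1\|_2^2\le C|I|\|f\|_\lambda^2$.

If $x\in I$, $t<|I|$ and $y\notin I_1$, then $x+y+t\sim x_I+y$ and $|x-y|\ge|y-x_I|/2$. So \eqref{kernel} and \eqref{tail} give $|\nabla_\lambda P_t^\lambda(f_2)(x)|\le C\|f\|_\lambda|I|^{-1}(x/x_I)^\lambda$, and
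$$
\int_0^{|I|}\int_It|\nabla_\lambda P_t^\lambda(f_2)|^2dxdt\le C\|f\|_\lambda^2\,x_I^{-2\lambda}m(I)\le C|I|\|f\|_\lambda^2 .
$$
This proves \eqref{direct}, and with it $(i)\Rightarrow(ii)$.

\section{Proof of $(ii)\Longrightarrow(i)$ in Theorem \ref{th1}}\label{sec3}

Let $u$ be $\lambda$-harmonic with $M:=[\partial_tu]<\infty$. Put $w=\partial_tu$ and $v=x^{-\lambda}u$. Then $D_\lambda u=x^\lambda v_x$ and
\begin{equation}\label{div}
(x^{2\lambda}v_x)_x=-x^{2\lambda}v_{tt}.
\end{equation}

\begin{lema}\label{Lflux}
The flux $\Lambda_\lambda u$ exists, and for $\phi\in C_c^\infty(0,\infty)$ and $x>0$,
\begin{equation}\label{flux}
\langle\Lambda_\lambda u,\phi\rangle=\int_0^\infty x^\lambda D_\lambda u(x,t)\phi(t)dt-\int_0^x\int_0^\infty y^\lambda w(y,t)\phi'(t)dtdy .
\end{equation}
If $\int_J\int_0^1x^{2\lambda-1}|D_\lambda u|^2dxdt<\infty$ for every compact $J\subset(0,\infty)$, then $\Lambda_\lambda u=0$.
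\end{lema}

\begin{proof}
Both $w$ and $y^\lambda$ are square integrable on $(0,x)\times\operatorname{supp}\phi$, so the double integral converges absolutely. By \eqref{div} the right side of \eqref{flux} does not depend on $x$. Letting $x\to0$ proves the first assertion. If $\langle\Lambda_\lambda u,\phi\rangle\ne0$, then $\int_{\operatorname{supp}\phi}|D_\lambda u(x,t)|^2dt\ge cx^{-2\lambda}$ for some $c>0$ and all small $x$. This proves the second.
\end{proof}

From now until the end of Subsection \ref{ssrep} we assume that $\Lambda_\lambda u=0$.

\subsection{Reproducing formula and pointwise estimates}
We shall use the inequality
\begin{equation}\label{uloc}
\int_0^\infty N_r(x,y)|z(y)|y^\lambda dy\le\frac{C}{r^{3/2}(x+r)^\lambda}\sup_{|J|=r}\|z\|_{L^2(J)},\qquad x,r>0,
\end{equation}
where $J$ denotes intervals in $(0,\infty)$. To prove it, take $r=1$ by scaling, and split the integral at the integers. With $d_j=|x-j|+1$, it suffices to check that
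$$
\sum_{j\ge0}(j+1)^\lambda(x+j+1)^{-2\lambda}d_j^{-2}\le C(x+1)^{-\lambda}.
$$
This follows from $(x+1)(j+1)\le(x+j+1)^2\le4d_j^2(x+1)(j+1)$. For $\lambda\ge0$ we use the first inequality. For $\lambda<0$ we use the second, and $\sum_jd_j^{2|\lambda|-2}\le C$.

\begin{lema}\label{Lrep}
For almost every $s>0$, $w(\cdot,s)$ satisfies \eqref{integr} and
$$
w(x,t+s)=P_t^\lambda(w(\cdot,s))(x),\qquad(x,t)\in Q.
$$
\end{lema}

\begin{proof}
If $0<\alpha<\beta$, $\tau\ge0$ and $|J|=\tau+\beta$, then
\begin{equation}\label{strip}
\int_{\tau+\alpha}^{\tau+\beta}\int_J|w|^2dyds\le M^2\frac{\tau+\beta}{\tau+\alpha}\le M^2\frac\beta\alpha .
\end{equation}
It follows that $y^\lambda(1+y)^{-2\lambda-2}w(y,s)$ is integrable on $(0,\infty)\times(\alpha,\beta)$, which gives the first assertion.

Fix $x>0$ and $\phi\in C_c^\infty(0,\infty)$. In this proof constants may depend on $x$, $\phi$ and $M$. The function
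$$
z(y,\tau)=\int_0^\infty w(y,\tau+s)\phi(s)ds,\qquad y>0,\ \tau\ge0,
$$
is $\lambda$-harmonic. Moving the derivatives onto $\phi$ and using \eqref{strip}, we get
\begin{equation}\label{zL2}
\|\partial_\tau^jz(\cdot,\tau)\|_{L^2(J)}\le C_j,\qquad|J|\le\tau+1,\ j\ge0 .
\end{equation}
Since $\Lambda_\lambda u=0$, we have $y^\lambda D_\lambda z(y,\tau)=-\int y^\lambda D_\lambda u(y,\tau+s)\phi'(s)ds\to0$ as $y\to0$. The equation and \eqref{zL2} then give
\begin{equation}\label{Dz}
|D_\lambda z(y,\tau)|=y^{-\lambda}\Big|\int_0^y\sigma^\lambda\partial_\tau^2z(\sigma,\tau)d\sigma\Big|\le C(y^{1/2}+y).
\end{equation}

Let $\Phi(y)=P_r^\lambda(x,y)$ and $G(r,\tau)=\int_0^\infty\Phi(y)z(y,\tau)dy$. By \eqref{zL2} and Lemma \ref{Lker}, $G$ can be differentiated under the integral sign. For fixed $(r,\tau)$ consider the Wronskian $\omega=\Phi D_\lambda z-zD_\lambda\Phi$, as a function of $y$. Its derivative
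$$
\omega'=\Phi B_\lambda z-zB_\lambda\Phi=z\,\partial_r^2\Phi-\Phi\,\partial_\tau^2z
$$
is integrable, so $\omega$ has limits at $0$ and at $\infty$. By Lemma \ref{Lker}, $\Phi=O(y^\lambda)$ and $D_\lambda\Phi=O(y^{\lambda+1})$ near $0$, and both are $O(y^{-\lambda-2})$ near $\infty$. With \eqref{zL2} and \eqref{Dz} this shows that $\int_0^\infty|\omega|\,dy/y<\infty$. Thus both limits vanish, and $G_{rr}=G_{\tau\tau}$.

Consequently $G_r-G_\tau$ is constant on each half-line on which $r-\tau$ is constant. Along such a half-line, \eqref{kernel}, \eqref{uloc} and \eqref{zL2} give $|G_r|+|G_\tau|=O(r^{-\lambda-1/2})$, which tends to $0$. Hence $G_r=G_\tau$, that is, $G$ depends only on $r+\tau$. By \eqref{trace},
$$
G(t,0)=\lim_{\varepsilon\to0^+}G(t+\varepsilon,0)=\lim_{\varepsilon\to0^+}G(\varepsilon,t)=z(x,t).
$$
This says that $\int\phi(s)\big(P_t^\lambda(w(\cdot,s))(x)-w(x,t+s)\big)ds=0$ for every $\phi$. So for almost every $s$ the formula holds at all rational $(x,t)$, and then on $Q$ by continuity.
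\end{proof}

\begin{lema}\label{Lpoint}
For $(x,t)\in Q$,
\begin{equation}\label{point}
|v_t|+|v_x|+t|v_{tt}|+t|v_{xt}|\le\frac{CM}{t(x+t)^\lambda},
\end{equation}
and, if $x\le t$,
\begin{equation}\label{axis}
|v_x|\le CMxt^{-\lambda-2}.
\end{equation}
\end{lema}

\begin{proof}
By Lemma \ref{Lrep}, $v_t(x,t)=\int p_{t-s}(x,y)w(y,s)y^\lambda dy$ for almost every $s<t$. The same holds after differentiating both sides in $x$ or in $t$. Average these three identities over $s\in(t/4,t/2)$, where $N_{t-s}\sim N_t$. By \eqref{kernel},
$$
t^{-1}|v_t|+|v_{tt}|+|v_{xt}|\le C\int_0^\infty N_t(x,y)z(y)y^\lambda dy,\qquad z(y)^2=\frac4t\int_{t/4}^{t/2}|w(y,s)|^2ds .
$$
As $\|z\|_{L^2(J)}\le4Mt^{-1/2}$ when $|J|=t$, inequality \eqref{uloc} gives the bounds for $v_t$, $v_{tt}$ and $v_{xt}$.

Now \eqref{flux} and $\Lambda_\lambda u=0$ yield $x^{2\lambda}v_x(x,t)=-\int_0^xv_{tt}(y,t)dm(y)$, and \eqref{axis} follows. In particular $v_x(x,t)\to0$ as $t\to\infty$. Therefore
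$$
|v_x(x,t)|\le CM\int_t^\infty\frac{ds}{s^2(x+s)^\lambda}\le\frac{CM}{t(x+t)^\lambda},
$$
where for $\lambda<0$ we used $x+s\le(x+t)s/t$.
\end{proof}

\subsection{The horizontal sections of $u$}
Put $f_s=u(\cdot,s)$.

\begin{lema}\label{Lsec}
For all $s>0$, $\|f_s\|_\lambda\le CM$. For each $R>0$ the family $\{f_s\}_{0<s\le R}$ is bounded in $L^2(0,R)$.
\end{lema}

\begin{proof}
Fix $I$ and let $r=|I|$. If $s\ge r$, then \eqref{point} gives
\begin{equation}\label{high}
\|v(\cdot,s)-v(x_I,s)\|_{L^2(I_1,m)}\le CM\frac rs\Big(\frac{x_I}{x_I+s}\Big)^\lambda r^{1/2}\le CMr^{1/2},
\end{equation}
because $x_I\ge r/2$ and $\lambda>-1/2$. Both assertions will follow if we show that $h=v-v(x_I,r)$ satisfies
\begin{equation}\label{low}
\int_Ih(x,s)^2dm(x)\le CM^2r,\qquad0<s\le r .
\end{equation}
For $t\le r$ we have $\int_{I_1}(x/(x+t))^{2\lambda}dx\le Cr$. Hence \eqref{point}, \eqref{high} and integration in $t$ give
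\begin{equation}\label{norms}
\|\nabla v(\cdot,t)\|_{L^2(I_1,m)}\le\frac{CMr^{1/2}}t,\qquad\|h(\cdot,t)\|_{L^2(I_1,m)}\le CMr^{1/2}\Big(1+\log\frac rt\Big).
\end{equation}
Choose $\eta\in C_c^\infty(x_I-r,x_I+r)$ with $\chi_I\le\eta\le1$ and $|\eta'|\le C/r$, and define
$$
E(t)=\int_0^\infty h^2\eta\,dm,\qquad E_1(t)=\int_0^\infty v_t^2\eta\,dm,\qquad E_2(t)=\int_0^\infty v_x^2\eta\,dm .
$$
By Lemma \ref{Lpoint} we may differentiate under the integral signs and integrate by parts using \eqref{div}. No boundary term appears at $x=0$, since there $h$ and $v_t$ stay bounded and $x^{2\lambda}v_x\to0$. We obtain
$$
(E_2-E_1)'=-2\int_0^\infty v_xv_t\eta'\,dm,\qquad E''=2E_1+2E_2+2\int_0^\infty hv_x\eta'\,dm .
$$
By \eqref{norms}, $|(E_2-E_1)'(t)|\le CM^2/t^2$ for $t\le r$, and $E_1(r)+E_2(r)\le CM^2/r$. Thus $|E_2-E_1|\le CM^2/t$, and
$$
t|E''(t)|\le4tE_1(t)+CM^2\Big(1+\log\frac rt\Big),\qquad0<t\le r .
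$$
The Carleson condition on $I_1$ gives $\int_0^rtE_1(t)dt\le2M^2r$. Also $E(r)+r|E'(r)|\le CM^2r$ by \eqref{norms}. Now \eqref{low} follows from
$$
E(s)=E(r)-(r-s)E'(r)+\int_s^r(t-s)E''(t)dt .\qedhere
$$
\end{proof}

\subsection{The representation}\label{ssrep}
Fix $x>0$ and put $e(t,s)=u(x,t+s)-P_t^\lambda(f_s)(x)$. Integrating the formula of Lemma \ref{Lrep} with respect to $s$, we see that $e$ does not depend on $s$. Since $\partial_tP_t^\lambda(y^\lambda)=0$,
$$
\partial_te(t,s)=w(x,t+s)-\partial_tP_t^\lambda\big(f_s-v(1,s)y^\lambda\big)(x).
$$
Let $s\to\infty$. By \eqref{point}, $w(x,t+s)\to0$ and $f_s-v(1,s)y^\lambda\to0$ in $L^2(0,R)$ for every $R$. Lemmas \ref{Lsec} and \ref{Lcont} show that $\partial_te=0$. By \eqref{trace}, $e\to0$ as $t\to0$. Therefore
$$
u(x,t+s)=P_t^\lambda(f_s)(x),\qquad x,t,s>0 .
$$
By Lemma \ref{Lsec} and a diagonal argument, there is a sequence $s_n\to0$ such that $f_{s_n}$ converges weakly in every $L^2(0,R)$ to a function $f$. Lemma \ref{Lcont} gives $u=P_t^\lambda(f)$ and $\|f\|_\lambda\le CM$. This proves $(ii)\Rightarrow(i)$. Together with \eqref{direct} and \eqref{trace}, it also gives the comparability and uniqueness assertions.

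\subsection{Conditions $(iii)$ and $(iv)$}
Splitting a Carleson box along $x=t$, and the part $x<t$ dyadically in $t$, we obtain for any $F$
\begin{equation}\label{crit}
[F]^2\le\sup_{x>0}\int_0^xt|F(x,t)|^2dt+2\sup_{r>0}\int_r^{2r}\int_0^t|F(x,t)|^2dxdt .
\end{equation}
Assume $(i)$ and $(ii)$. Then $(iv)$ holds by \eqref{direct}. By \eqref{axis}, the function $F=(t/x)\chi_{\{x<t\}}D_\lambda u$ satisfies $\int_0^t|F|^2dx\le CM^2/t$. So $[F]\le CM$ by \eqref{crit}, and $(iii)$ follows.

Conversely, on $(0,1)$ we have $x^{2\lambda-1}\le x^{-2}$, and $x^{2\lambda-1}\le1$ if $\lambda\ge1/2$. By Lemma \ref{Lflux}, $(iii)$ implies $(ii)$, and so does $(iv)$ when $\lambda\ge1/2$. The last assertion of Theorem \ref{th1} is proved in Section \ref{sec5}.

\section{Proof of Theorem \ref{th3}}\label{sec4}

In this section $\mu\ge1/2$ and $\nu=\mu-1/2$. We abbreviate $\|g\|=\|g\|_{X^\nu}$ and note that $\|g(r\,\cdot)\|=r^{\mu-1}\|g\|$. By $H^s$ we denote the usual Sobolev spaces on $\R$.

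Let $\nu<1$, $g\in X^\nu$ and $c=g_{(1,2)}$. The mean of $|g-g_{(r,2r)}|^2$ over $(r,2r)$ is at most $r^{2\mu-2}\|g\|^2$. Comparing through the interval $(3r/2,3r)$, we get $|g_{(r,2r)}-g_{(2r,4r)}|\le Cr^{\mu-1}\|g\|$. Hence the mean of $|g-c|$ over $(2^j,2^{j+1})$ is at most $C(1+|j|)(1+2^{j(\mu-1)})\|g\|$, $j\in\mathbb Z$, and
\begin{equation}\label{gint}
\int_0^\infty\frac{|g(s)-c|}{(1+s)^\beta}ds\le C_\beta\|g\|,\qquad\beta>\max\{1,\mu\}.
\end{equation}
When $\mu=1/2$ the same estimates show that $g_\infty$ exists and that $\int_r^{2r}|g-g_\infty|\le Cr^{1/2}\|g\|$. So the integral defining $W_\mu g$ converges absolutely in all cases. Finally,
\begin{equation}\label{gloc}
\|\chi(g-c)\|_{H^\nu}\le C_\chi\|g\|,\qquad\chi\in C_c^\infty(0,\infty).
\end{equation}
This follows by covering $\operatorname{supp}\chi$ with finitely many intervals $(r,2r)$ and using a partition of unity, since for $0<\nu<1$ the $H^\nu$ norm is equivalent to the sum of the $L^2$ norm and the Gagliardo seminorm (see \cite[Sections 3 and 5]{DPV}).

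\begin{lema}\label{LW}
If $g\in X^\nu$, then $W_\mu g$ is $\mu$-harmonic, $\Lambda_\mu W_\mu g=g$ and $[\partial_tW_\mu g]\le C\|g\|$. If $\mu>1/2$, also $[D_{1-\mu}W_\mu g]\le C\|g\|$.
\end{lema}

\begin{proof}
For constant $g$ this is a direct computation, so we assume $\nu<1$. The functions $x^\mu(x^2+(t-s)^2)^{-\mu}$ are $\mu$-harmonic, and hence so is $W_\mu g$. For $\mu>1/2$,
$$
x^\mu D_\mu W_\mu g(x,t)=2\mu\gamma_\mu\int_\R\frac{x^{2\mu+1}g(|s|)}{(x^2+(t-s)^2)^{\mu+1}}ds .
$$
Applying this computation to $g-g_\infty$ shows that the formula also holds for $\mu=1/2$. The kernel is an approximate identity of integral $1$, so the right side tends to $g$ in $L^1_{\rm loc}(0,\infty)$ as $x\to0$.

Let $K(z)=(1+z^2)^{-\mu}$. Both $\partial_tW_\mu g$ and, for $\mu>1/2$, $D_{1-\mu}W_\mu g$ have the form
$$
Tg(x,t)=x^{-\mu-1}\int_\R k\Big(\frac{t-s}x\Big)g(|s|)ds,
$$
with $k=-\gamma_\mu K'$ and $k=\gamma_\mu(zK)'$ respectively. In each case $\int k=0$ and $|k(z)|\le C(1+|z|)^{-\beta}$ for some $\beta>\mu+1/2$; we take $\beta=2\mu+1$ and $\beta=2\mu$ respectively. We claim that
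\begin{equation}\label{Tg}
|Tg(x,t)|\le\frac{C\|g\|}x\quad(t\le x),\qquad\int_r^{2r}\int_0^{2r}|Tg|^2dxdt\le C\|g\|^2\quad(r>0).
\end{equation}
By \eqref{crit}, this will finish the proof. Since $Tg(rx,rt)=r^{-\mu}T(g(r\,\cdot))(x,t)$, we may take $x=1$ in the first inequality and $r=1$ in the second. Since $\int k=0$, we may assume that $g_{(1,2)}=0$. The first inequality is then a consequence of \eqref{gint}.

For the second, take $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/2,4]$. Write $g(|s|)=g_1(s)+g_2(s)$ with $g_1=\chi g$, and split $Tg=T_1+T_2$ accordingly. For $1<t<2$, \eqref{gint} gives $|T_2(x,t)|\le Cx^{\beta-\mu-1}\|g\|$, which is square integrable on $(0,2)$. Next choose $\theta\in(\nu,1]$ with $\theta<\beta-1$. Then $\widehat k$ is bounded, belongs to $L^2$ and satisfies $|\widehat k(z)|\le C|z|^\theta$. So $\int_\R|z|^{-2\mu}|\widehat k(z)|^2dz<\infty$. By Plancherel's theorem in $t$ and \eqref{gloc},
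$$
\int_0^\infty\!\!\int_\R|T_1|^2dtdx=C\int_\R|\widehat{g_1}(\xi)|^2\int_0^\infty\frac{|\widehat k(x\xi)|^2}{x^{2\mu}}dxd\xi\le C\int_\R|\xi|^{2\nu}|\widehat{g_1}(\xi)|^2d\xi\le C\|g\|^2 .\qedhere
$$
\end{proof}

\begin{lema}\label{Ltr}
If $u$ is $\mu$-harmonic and $M=[\partial_tu]<\infty$, then $g=\Lambda_\mu u$ belongs to $X^\nu$ and $\|g\|\le CM$.
\end{lema}

\begin{proof}
Let $w=\partial_tu$. Suppose first that $\mu\ge3/2$. For $\phi\in C_c^\infty(0,\infty)$ the function $z(x)=\int w(x,t)\phi(t)dt$ is in $L^2(0,1)$, and $x^{2\mu}(x^{-\mu}z)'\to\ell:=-\langle g,\phi'\rangle$ as $x\to0$. Hence $x^{\mu-1}z(x)\to\ell/(1-2\mu)$. As $x^{1-\mu}\notin L^2(0,1)$, we must have $\ell=0$. Thus $g$ is constant.

Now let $\mu<3/2$. We claim that
\begin{equation}\label{dual}
|\langle g,\phi'\rangle|\le CM\|\phi\|_{H^{1-\nu}},\qquad\phi\in C_c^\infty(1/2,4).
\end{equation}
Fix even functions $\rho\in C_c^\infty(-1/4,1/4)$ and $\vartheta\in C_c^\infty(-1,1)$, with $\int\rho=1$ and $\vartheta=1$ near $0$. Define
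$$
\psi(x,t)=\vartheta(x)\int_\R\phi(t-xs)\rho(s)ds,\qquad\Psi=x^\mu\psi .
$$
Then $\psi$ is smooth, even in $x$ and supported in $(-1,1)\times(1/4,5)$, and $\psi(0,\cdot)=\phi$. Green's formula in $\{x>\varepsilon\}$ gives
$$
\iint_{x>\varepsilon}w\,\Lc_\mu\Psi\,dxdt=-\int\varepsilon^\mu D_\mu u(\varepsilon,t)\psi_t(\varepsilon,t)dt-\varepsilon^\mu\int w(\varepsilon,t)\psi_x(\varepsilon,t)dt .
$$
As $\varepsilon\to0$, the first term on the right tends to $-\langle g,\phi'\rangle$, by \eqref{flux}. The second tends to $0$ along a sequence, because $\psi_x=O(\varepsilon)$ and $w$ is integrable on $(0,1)\times(1/4,5)$. The $L^2$ norm of $w$ on this rectangle is at most $CM$. Therefore $|\langle g,\phi'\rangle|\le CM\|\Lc_\mu\Psi\|_{L^2(Q)}$.

We have $\Lc_\mu\Psi=x^\mu(\psi_{tt}+\psi_{xx}+2\mu\psi_x/x)$, and the Fourier transform of $\psi$ in $t$ is $\vartheta(x)\widehat\rho(x\xi)\widehat\phi(\xi)$. Both $\widehat\rho(z)$ and $\widehat\rho\,'(z)/z$ are Schwartz functions. Hence
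$$
\|\Lc_\mu\Psi\|^2_{L^2(Q)}\le C\int_\R(1+|\xi|)^4|\widehat\phi(\xi)|^2\int_0^1\frac{x^{2\mu}dx}{(1+x|\xi|)^4}d\xi\le C\int_\R(1+|\xi|)^{3-2\mu}|\widehat\phi(\xi)|^2d\xi .
$$
Since $3-2\mu=2(1-\nu)$, this proves \eqref{dual}.

For such $\phi$ we also have $\|\phi\|_{H^{1-\nu}}\le C\|\phi'\|_{H^{-\nu}}$. Indeed, the frequencies $|\xi|\ge1$ are clear, and for $|\xi|\le1$ the number $\widehat\phi(\xi)$ is the pairing of $\phi'$ with a smoothly truncated primitive of $-e^{-i\xi t}$.

Take $0\le\chi\in C_c^\infty(1/2,4)$ equal to $1$ on $[1,2]$, and set $\chi_0=\chi/\int\chi$ and $c=\langle g,\chi_0\rangle$. For a Schwartz function $\zeta$, the function $\chi\zeta-\chi_0\int\chi\zeta$ is the derivative of some $\phi\in C_c^\infty(1/2,4)$. Then
$$
|\langle\chi(g-c),\zeta\rangle|=|\langle g,\phi'\rangle|\le CM\|\phi'\|_{H^{-\nu}}\le CM\|\zeta\|_{H^{-\nu}} .
$$
So $\|\chi(g-c)\|_{H^\nu}\le CM$. This bounds by $CM^2$ the term $r=1$ in the definition of $\|g\|^2$. To bound the other terms, apply this to $u(rx,rt)$, which has the same $M$ and has flux $r^{1-\mu}g(rt)$.
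\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Recall that $\Lc_\lambda=\Lc_\mu$. If $u$ has the stated form, then $[\partial_tu]\le C(\|f\|_{\rm o}+\|g\|)$ by \eqref{direct} and Lemmas \ref{Lbmo} and \ref{LW}. Moreover $g=\Lambda_\mu u$, so $g$ is unique, and then $f$ and $a$ are unique by \eqref{trace} and Lemma \ref{Lbmo}.

Conversely, let $[\partial_tu]<\infty$ and $g=\Lambda_\mu u$. By Lemmas \ref{Ltr} and \ref{LW}, $\|g\|\le C[\partial_tu]$, and $u_0=u-W_\mu g$ is $\mu$-harmonic with $\Lambda_\mu u_0=0$ and $[\partial_tu_0]\le C[\partial_tu]$. The implication $(ii)\Rightarrow(i)$ of Theorem \ref{th1} and Lemma \ref{Lbmo} give $u_0=P_t^\mu(f)+ax^\mu$ with $\|f\|_{\rm o}\le C[\partial_tu]$.
\end{proof}

\section{Proof of Theorem \ref{th2} and Corollary \ref{cor}}\label{sec5}

\begin{lema}\label{Lswap}
If $\mu>1/2$ and $f\in\BMOo$, then $[\nabla_{1-\mu}P_t^\mu(f)]\le C\|f\|_{\rm o}$.
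\end{lema}

\begin{proof}
Let $u=P_t^\mu(f)$ and $\|f\|_{\rm o}\le1$. Since $D_{1-\mu}=D_\mu+(2\mu-1)/x$, by \eqref{direct} it is enough to prove that $[u/x]\le C$. For $x\le t$, \eqref{kernel} and $\int_0^R|f|\le R$ give
$$
|u(x,t)|\le Cx^\mu t\int_0^\infty\frac{|f(y)|}{(y+t)^{\mu+2}}dy\le C\Big(\frac xt\Big)^\mu .
$$
Hence $\int_0^t|u/x|^2dx\le C/t$, because $\mu>1/2$. By \eqref{point}, $|\partial_tu|\le C/t$. So $|u(x,t)|\le C(1+\log(x/t))$ for $t<x$, and $\int_0^xt|u/x|^2dt\le C$. Now apply \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For $\lambda\ge1/2$ the result is the equivalence $(i)\Leftrightarrow(iv)$ of Theorem \ref{th1}, combined with Lemma \ref{Lbmo}.

Let $\lambda<1/2$, so that $\mu=1-\lambda$. By Lemmas \ref{LW} and \ref{Lswap},
\begin{equation}\label{both}
[\nabla_\lambda(P_t^\mu(f)+W_\mu g)]\le C(\|f\|_{\rm o}+\|g\|_{X^{1/2-\lambda}}).
\end{equation}
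If $[\nabla_\lambda u]<\infty$, Theorem \ref{th3} gives $u=P_t^\mu(f)+ax^\mu+W_\mu g$, with $\|f\|_{\rm o}+\|g\|_{X^{1/2-\lambda}}\le C[\partial_tu]$. By \eqref{both}, $[D_\lambda(ax^\mu)]<\infty$. But $D_\lambda x^\mu=(1-2\lambda)x^{-\lambda}$, and $r^{-1}\int_0^r\int_0^rtx^{-2\lambda}dxdt=Cr^{2-2\lambda}$ is unbounded. Hence $a=0$. When $\lambda\le-1/2$, $g$ is constant and $W_\mu g$ is a multiple of $x^\lambda$. Uniqueness is part of Theorem \ref{th3}.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{th1}]
Let $|\lambda|<1/2$ and let $f\in C_c^\infty(0,\infty)$ be nonnegative and not identically zero. By Lemma \ref{Lswap}, $u=P_t^{1-\lambda}(f)$ satisfies $(iv)$. By Lemma \ref{Lker}, $u=x^{1-\lambda}V$ with $V$ smooth and positive up to $x=0$. Thus $\Lambda_\lambda u=(1-2\lambda)V(0,\cdot)\ne0$, and $(i)$ fails.
\end{proof}

\noindent{\sc Remark}. In this example $P_t^{1-\lambda}(f)-P_t^\lambda(f)$ is a nonzero solution with zero boundary values at $t=0$. So, by Theorem \ref{th2} and \eqref{trace}, the $\lambda$-harmonic functions with $[\nabla_\lambda u]<\infty$ are determined by their boundary values at $t=0$ exactly when $|\lambda|\ge1/2$.

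\begin{proof}[Proof of Corollary \ref{cor}]
$(a)$ Represent $u$ as in Theorem \ref{th3}. If $\lambda<1/2$, take $h=ax^{1-\lambda}$ and use \eqref{both}. If $\lambda\ge3/2$, take $h=W_\lambda g$, which is a multiple of $x^{1-\lambda}$, and use \eqref{direct}.

If $1/2\le\lambda<3/2$, let $u=W_\lambda g$ with $0\ne g\in C_c^\infty(0,\infty)$. Then $[\partial_tu]<\infty$. When $B_\lambda h=0$, the function $x^\lambda D_\lambda h$ is constant, so $\Lambda_\lambda(u-h)\ne0$. By Theorem \ref{th1}, $[\nabla_\lambda(u-h)]=\infty$.

$(b)$ Let $u=x^\lambda v$ be $\lambda$-harmonic. By \eqref{div}, which holds for all real $\lambda$, the form $x^{2\lambda}(v_x\,dt-v_t\,dx)$ is closed in $Q$. If $\widetilde v$ is a primitive of it, then $\widetilde u=x^{-\lambda}\widetilde v$ satisfies
$$
\partial_t\widetilde u=D_\lambda u,\qquad D_{-\lambda}\widetilde u=-\partial_tu ,
$$
and is $(-\lambda)$-harmonic. The same construction with $-\lambda$ in place of $\lambda$ shows that every $(-\lambda)$-harmonic function arises in this way. A function $h(x)$ solves $B_{-\lambda}h=0$ if and only if $D_{-\lambda}h=-bx^\lambda$ for some $b$, and every $b\in\R$ occurs. For such $h$,
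$$
|\nabla_{-\lambda}(\widetilde u-h)|=|\nabla_\lambda(u-btx^\lambda)| .
$$
Therefore the property in $(b)$ holds for $\lambda$ if and only if the property in $(a)$ holds for $-\lambda$.
\end{proof}

\end{document}
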